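\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trdeg}{trdeg}


\begin{document}

\title[Realizable Bergman Fans Come from Algebraic Matroids]
{A Short Proof That Realizable Bergman Fans Come from Algebraic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that a matroid is algebraic over a field whenever its Bergman fan
is, as a set, the tropicalization of an ideal over that field. We give an
elementary proof that uses no weights, no balancing condition, and no
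structure theory of tropical varieties. Its main ingredient is that a
nonconstant function on a curve has a pole.
\end{abstract}

\maketitle

Let $K$ be any field, and write $[n]=\{1,\dots,n\}$ and
$K[x]=K[x_1,\dots,x_n]$. Given a prime ideal $P\subset K[x]$, let $L$ be the
fraction field of $K[x]/P$ and let $y_i\in L$ be the image of $x_i$. The sets
$S\subseteq[n]$ for which the family $y_S=(y_i)_{i\in S}$ is algebraically
independent over $K$ are the independent sets of the \emph{algebraic matroid}
of $P$. A matroid on $[n]$ is \emph{algebraic} over $K$ if it is obtained
from some $P$ in this manner. The first matroid shown to be algebraic over no
field was the V\'amos matroid, by Ingleton and Main~\cite{IngletonMain}, and
Lindstr\"om found such a matroid in every rank at least
four~\cite{Lindstrom}.

Yu turned these examples into obstructions in tropical geometry by proving
that only algebraic matroids have set-theoretically realizable Bergman
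fans~\cite[Theorem~4]{Yu}. Her proof, which is the only earlier one we know,
has two parts. The first replaces the realizing ideal by a prime ideal with
the same tropicalization. It relies on the theorem that tropicalizations of
primes are balanced fans of the expected dimension, and on Huh's theorem that
the balanced weights on a Bergman fan are constant~\cite[Theorem~38]{Huh}.
The second shows that tropicalization preserves algebraic matroids, by
passing to Puiseux or Hahn series and applying the Fundamental Theorem of
Tropical Geometry~\cite{MaclaganSturmfels}.

We will avoid both parts. It is enough to find a prime, containing the given
ideal, in which \emph{one} basis of the matroid stays algebraically
independent. Valuations then force all the dependences of the matroid to hold
among the $y_i$, and the transcendence degree leaves no room for any others.
Apart from the basic properties of matroids and transcendence bases, we use
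two textbook facts.
\begin{enumerate}
\item[(A)] In a commutative ring, an ideal disjoint from a multiplicatively
closed set $U\ni 1$ lies in a prime ideal disjoint from $U$
\cite[Proposition~2.11]{Eisenbud}.
\item[(B)] If $k$ is any field, $z$ is transcendental over $k$, and $L$ is a
finite extension of $k(z)$, then $z$ has a pole: there is a valuation
$\val\colon L^*\to\mathbb Z$ with $\val(k^*)=0$ and $\val(z)<0$
\cite[Theorem~1.1.13 and Corollary~1.1.20]{Stichtenoth}.
\end{enumerate}

For $w\in\QQ^n$, the \emph{$w$-degree} of a nonzero term $cx^a$ is
$w\cdot a$. Let $\init_w(f)$ be the sum of the terms of least $w$-degree in
$f$, and let $\init_w(J)$ be the ideal generated by these initial forms as
$f$ ranges over an ideal $J\subseteq K[x]$. The \emph{tropicalization}
$\Trop(J)$ is the set of $w\in\QQ^n$ for which $\init_w(J)$ is
monomial-free.\footnote{This is the same set as in~\cite{Yu}, where initial
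forms collect the terms of greatest degree and $w$ is replaced by $-w$.}
Equivalently,
\begin{equation}\label{eq:trop}
w\in\Trop(J)\iff
\text{no $f\in J$ has a unique term of least $w$-degree.}
\end{equation}
Indeed, such an $f$ puts a monomial in $\init_w(J)$. Conversely, suppose that
$x^a=\sum_j t_j\init_w(f_j)$ with terms $t_j$ and $f_j\in J$. After
discarding the summands whose $w$-degree is not $w\cdot a$, the polynomial
$\sum_j t_jf_j\in J$ has initial form $x^a$.

Our first lemma says that transcendence is witnessed by a point of the
tropicalization.

\begin{lemma}\label{lem:pole}
Let $P\subset K[x]$ be a monomial-free prime ideal, $A\subseteq[n]$, and
$e\in[n]$. If $y_e$ is transcendental over $K(y_A)$, then there is
$w\in\Trop(P)$ with $w_e<0$ and $w_i=0$ for all $i\in A$.
\end{lemma}

\begin{proof}
Complete $y_e$ to a transcendence basis $\{y_e\}\sqcup T$ of $L$ over
$K(y_A)$, and put $k=K(y_A)(T)$. Then $y_e$ is transcendental over $k$, and
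$L$ is algebraic and finitely generated, hence finite, over $k(y_e)$. By (B)
there is a valuation on $L$ with $\val(k^*)=0$ and $\val(y_e)<0$. Every $y_i$
is nonzero, so we may set $w_i=\val(y_i)$. Then $w_e<0$ and $w$ vanishes
on~$A$.

For $c\in K^*$ we have $\val(cy^a)=w\cdot a$. If a polynomial $f$ has a
unique term of least $w$-degree, then one summand of $f(y)$ has smaller
valuation than all the others, so $f(y)\neq0$ and $f\notin P$. Thus
$w\in\Trop(P)$ by~\eqref{eq:trop}.
\end{proof}

Now let $M$ be a loop-free matroid of rank $r$ on $[n]$. We write $\spann A$
for the smallest flat containing $A$, and $\chi_F$ for the indicator vector
of $F$. The \emph{Bergman fan} $\cB(M)\subseteq\QQ^n$ is the union of the
cones $\cone\{\chi_{F_1},\dots,\chi_{F_m}\}+\QQ\chi_{[n]}$ over all chains of
flats $F_1\subsetneq\dots\subsetneq F_m\subsetneq[n]$
\cite{ArdilaKlivans}. In other words,
\begin{equation}\label{eq:bergman}
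w\in\cB(M)\iff \{i: w_i\geq t\}\text{ is a flat of $M$ for every }t\in\QQ.
\end{equation}
To see this, note that for $w$ in the cone of a chain these sets are among
$\emptyset,F_1,\dots,F_m,[n]$. Conversely, if $c_1>\dots>c_{m+1}$ are the
distinct coordinates of $w$ and $F_j=\{i:w_i\geq c_j\}$, then
$w=\sum_{j=1}^m(c_j-c_{j+1})\chi_{F_j}+c_{m+1}\chi_{[n]}$.

The fan is \emph{set-theoretically realizable} over $K$ if $\cB(M)=\Trop(J)$
as sets for some ideal $J\subseteq K[x]$. Nothing further is assumed about
$J$ or $K$. The next lemma supplies the prime that will represent $M$.

\begin{lemma}\label{lem:prime}
Let $B$ be a basis of $M$. If $\cB(M)\subseteq\Trop(J)$, then $J$ lies in a
monomial-free prime ideal $P$ for which $y_B$ is algebraically independent
over $K$.
\end{lemma}

\begin{proof}
Number the elements so that $B=\{1,\dots,r\}$. Let $U$ be the
multiplicatively closed set of all products $x^ag$, where $x^a$ is a monomial
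of $K[x]$ and $0\neq g\in K[x_1,\dots,x_r]$. A prime disjoint from $U$ has
both required properties, so by (A) it suffices to show that
$J\cap U=\emptyset$.

Given $x^ag\in U$, choose an integer $N>\max(1,\deg g)$. Set $w_i=N^{-j}$,
where $j$ is the least index with $i\in\spann\{1,\dots,j\}$. Each set
$\{i:w_i\geq t\}$ is one of the flats $\spann\{1,\dots,j\}$ with
$0\leq j\leq r$, so $w\in\cB(M)\subseteq\Trop(J)$. Since $B$ is independent,
$w_j=N^{-j}$ for $j\leq r$. By the uniqueness of finite expansions in base
$N$, the terms of $g$ have distinct $w$-degrees. So do the terms of $x^ag$,
and \eqref{eq:trop} gives $x^ag\notin J$.
\end{proof}

\begin{theorem}[Yu]\label{thm:main}
Let $M$ be a loop-free matroid on $[n]$ and let $K$ be a field. If
$\cB(M)=\Trop(J)$ as sets for some ideal $J\subseteq K[x]$, then $M$ is
algebraic over $K$.
\end{theorem}

\begin{proof}
Take $P\supseteq J$ as in Lemma~\ref{lem:prime}, for any one basis of $M$.
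Then $\trdeg_K L\geq r$ and $\Trop(P)\subseteq\Trop(J)=\cB(M)$. We claim that
\begin{equation}\label{eq:span}
e\in\spann A\implies y_e\text{ is algebraic over }K(y_A).
\end{equation}
If $y_e$ is transcendental over $K(y_A)$, take $w\in\Trop(P)\subseteq\cB(M)$
from Lemma~\ref{lem:pole}. By~\eqref{eq:bergman}, the set $\{i:w_i\geq0\}$ is
a flat. It contains $A$ and misses $e$, so $e\notin\spann A$. This proves the
claim.

If $S$ is dependent in $M$, then some $e\in S$ lies in
$\spann(S\setminus\{e\})$, so $y_S$ is algebraically dependent
by~\eqref{eq:span}. If $S$ is independent in $M$, extend it to a basis $B'$.
By~\eqref{eq:span}, the field $L$ is algebraic over $K(y_{B'})$. As
$\trdeg_KL\geq r=|B'|$, the family $y_{B'}$ is algebraically independent, and
so is $y_S$. Hence $M$ is the algebraic matroid of $P$.
\end{proof}

Deleting loops does not affect whether a matroid is algebraic, and the
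dimension of $\cB(M)$ is the rank of $M$. Lindstr\"om's examples therefore
give Yu's application~\cite[Corollary~5]{Yu}.

\begin{corollary}[Yu]
In each dimension at least four there is a Bergman fan that is not the
tropicalization of any ideal over any field, however its cones are weighted.
\end{corollary}

Here are two questions from the literature that our argument leaves
untouched.
\begin{enumerate}
\item If $M$ is loop-free and algebraic over $K$, must $\cB(M)$ be
set-theoretically realizable over $K$? This was asked in~\cite{Yu}.
\item Draisma and Rinc\'on~\cite{DraismaRincon} ask whether the Bergman fan
of the direct sum of $U_{2,3}$ and the V\'amos matroid is, as a set, the
variety of a tropical ideal. They rule this out when all weights equal one.
Our proof ignores weights, but it needs the field $L$, which a tropical ideal
does not provide.
\end{enumerate}

\bigskip

\begin{center}
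{\bf Acknowledgments}
\end{center}

The theorem and its corollary are due to Yu, and only the proof is offered as
new. The chain of flats in Lemma~\ref{lem:prime} is the one she uses
in~\cite[Lemma~3]{Yu}, and the way it excludes a relation among the variables
of $B$ is the easy direction of~\cite[Proposition~3.2]{DraismaRincon}.
Obtaining points of a tropicalization from valuations of the function field,
as in Lemma~\ref{lem:pole}, goes back to Bieri and Groves~\cite{BieriGroves}.
Statement~\eqref{eq:span} says that the algebraic matroid of $P$ is a
quotient of $M$, and the last paragraph of the proof is the standard argument
that a quotient of full rank is the matroid itself~\cite[\S7.3]{Oxley}.
Draisma and Rinc\'on~\cite{DraismaRincon} also combine an inclusion of fans
with a comparison of ranks, in their case to identify the matroid of the
linear part of a tropical ideal when all weights equal one.

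\end{document}
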